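\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cinf}{\mathcal{C}^{\infty}}
\newcommand{\gMan}{\mathbf{gMan}}
\newcommand{\sMan}{\mathbf{sMan}}
\newcommand{\Man}{\mathbf{Man}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

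\begin{center}
{\Large\bf Graded Manifolds Are Not Supermanifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When a $\Z$-graded manifold has even coordinates of both signs, its functions are formal power series. Every such manifold, and every map between two of them, is known to be a Taylor expansion of a smooth counterpart in supergeometry. We show that the two theories are nevertheless different.

We construct a $\Z$-graded $Q$-manifold over a point whose homological vector field is not the Taylor series of any homological vector field on a supermanifold. This remains so if one forgets the grading and allows weak equivalences. We also prove, with no continuity or locality assumptions, that there is no faithful functor from graded manifolds to supermanifolds, and that even coordinates of both signs are the only obstruction. In the opposite direction, there is a canonical faithful functor.
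\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
Most applications of graded geometry concern $Q$-manifolds, that is graded manifolds with a degree one vector field $Q$ satisfying $Q^{2}=0$. They encode $L_{\infty}$-algebras, higher Lie algebroids and gauge theories \cite{AKSZ,Kontsevich}. Two definitions of the underlying graded manifolds are in use. In the first one, a graded manifold is a smooth supermanifold with an Euler vector field \cite{Voronov,GG}, often called a homogeneity supermanifold. In the second one, functions are formal power series in the coordinates of non-zero degree \cite{Fairon,Vysoky,KS}.

The global theory for the second definition was developed by Vysok\'y in \cite{Vysoky}. In the closing section, he asks how his graded manifolds are related to supermanifolds. He points out that Batchelor's theorem turns a supermanifold into a graded manifold, though not canonically. He also assigns a supermanifold to every graded manifold whose even coordinates of non-zero degree all have the same sign. The case of both signs, which is exactly the one where infinite series occur, is left open there.

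Later results suggest that the difference might be harmless. Kotov and Salnikov \cite{KS} proved graded versions of Batchelor's theorem and Borel's lemma. Hence every graded manifold is a formal neighborhood in a homogeneity supermanifold, and each of its functions has a smooth homogeneous extension. Guarin Escudero and Kotov \cite{GK} extended this to morphisms. Their Borel--Whitney theorem says that Taylor expansion is a full and essentially surjective functor onto graded manifolds.

These theorems extend one function or one map at a time. Geometry also needs the equations between them, such as composition laws or $Q^{2}=0$. For groups of ordinary formal diffeomorphisms and Lie algebras of formal vector fields, extension problems of this kind were studied by Cerveau and Garba Belko \cite{CGB}. We show that for graded manifolds neither kind of equation survives. Our main result is the following.

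\smallskip
\textit{There is a $\Z$-graded $Q$-manifold with seven even and nine odd coordinates, all of non-zero degree, which is not weakly equivalent to the Taylor expansion of any homological vector field on any supermanifold.}
\smallskip

No Euler vector field is required on the supermanifold. Thus the formal definition has $Q$-manifolds which are invisible to the smooth definition, and a fortiori to its polynomial or analytic variants. We also settle the question of \cite{Vysoky} at the level of categories, in both directions.

Here is the plan.
\begin{enumerate}[$\bullet$]
\item Section \ref{sec_positive} contains the positive statements. We extend Vysok\'y's construction to a functor, and we make every supermanifold into a graded manifold without any choices.
\item In Section \ref{sec_functors}, we prove that an arbitrary functor from graded manifolds to supermanifolds is continuous and ignores high powers of functions with zero body. Hence it cannot be faithful, see Theorem \ref{thm_faithful}.
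\item Section \ref{sec_germs} deals with germs of supermanifolds. We find four automorphisms of one graded manifold which cannot be extended smoothly without breaking their commutation relations. Hence the extension in \cite{GK} cannot be made functorial.
\item In Section \ref{sec_Q}, we hide such a quadruple in the monodromy of a homological vector field and prove the main result, see Theorem \ref{thm_main} and Corollary \ref{cor_weak}.
\end{enumerate}
The proof of one analytic lemma is postponed to the appendix.

\section{Canonical functors} \label{sec_positive}
\subsection{Conventions}
By $\gMan$ we denote the category of graded manifolds of \cite{Vysoky}. They have finitely many coordinates, and the parity of a function is the parity of its degree. The underlying manifold of $\M$ is denoted by $M$, and $\R[k]$ has one coordinate of degree $k$. From Section 3 of \cite{Vysoky} we use products, gluing, bump functions, and the following two facts.
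\begin{enumerate}[(a)]
\item A morphism into a graded domain is the same as a choice of pullbacks of its coordinates. These are arbitrary functions of the right degrees whose bodies define a map into the underlying open set.
\item A function of degree zero is invertible if its body has no zeros.
\end{enumerate}
By $\sMan$ and $\Man$ we denote the categories of smooth Berezin--Leites supermanifolds and of ordinary manifolds. All objects are Hausdorff, second countable and of a fixed finite dimension. We freely use the inverse function theorem, flows of even vector fields and the Frobenius theorem on supermanifolds \cite{CCF,MSV}.

A germ of a function at the origin of $\R^{m|n}$ is \textbf{flat along} $W\subseteq\R^{m}$ if all its components vanish to infinite order at all points of $W$ near $0$. It is \textbf{flat} if it is flat along $\{0\}$. A complex coordinate is a shorthand for a pair of real ones, and complex formulas stand for their real and imaginary parts.

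\begin{definition}
A graded manifold is \textbf{mixed} if it has a coordinate of positive even degree and a coordinate of negative even degree. Otherwise it is \textbf{tame}.
\end{definition}

\subsection{Tame graded manifolds as supermanifolds}
On objects, the next statement is the construction from the closing section of \cite{Vysoky}.

\begin{prop} \label{prop_tame}
There is a faithful functor from the full subcategory of tame graded manifolds to $\sMan$.
\end{prop}
\begin{proof}
Consider a tame graded domain over $U$ with $r$ even coordinates of non-zero degree and $q$ odd ones. It has finitely many monomials in each degree. Its functions are therefore polynomials with coefficients in $\Cinf(U)$, and we regard them as functions on the superdomain $U\times\R^{r|q}$.

Each non-constant monomial of degree zero contains an odd coordinate. Hence a morphism of tame domains pulls a degree zero coordinate back to its body plus a nilpotent term. The pullbacks of coordinates thus define a morphism of the superdomains, and they can be recovered from it. In both categories, the pullback of a polynomial is computed by the same finite Taylor formula. The assignment therefore respects compositions. It also respects restrictions to open subsets of $U$, so it glues to a faithful functor. The resulting supermanifold is a fiber bundle over $M$, hence Hausdorff and second countable.
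\end{proof}

\subsection{Supermanifolds as graded manifolds}
Vishnyakova \cite{Vishnyakova} assigns to a supermanifold its graded covering, which is a limit of graded manifolds of growing dimension. To stay in finite dimensions, we use the Rees construction for the filtration by odd coordinates. It is a graded form of the familiar degeneration of a supermanifold to its split model, see e.g.\ \cite{DW}.

\begin{prop} \label{prop_rees}
There is a canonical fully faithful functor from $\sMan$ to the category of graded manifolds over $\R[-2]$. In particular, there is a faithful functor $\sMan\to\gMan$.
\end{prop}
\begin{proof}
To a superdomain with coordinates $x^{i},\theta^{a}$, assign the graded domain with coordinates $x^{i},\vartheta^{a},\tau$ of degrees $0,1,-2$. For a function $f=\sum_{I}f_{I}(x)\theta^{I}$ of parity $e\in\{0,1\}$, set
\[
f^{\sharp}:=\sum_{I}f_{I}(x)\,\tau^{(|I|-e)/2}\vartheta^{I}.
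\]
This is a bijection from functions of parity $e$ to functions of degree $e$. One has $(fg)^{\sharp}=\tau f^{\sharp}g^{\sharp}$ if both $f$ and $g$ are odd, and $(fg)^{\sharp}=f^{\sharp}g^{\sharp}$ otherwise.

For a morphism $\psi$ of superdomains, let $R(\psi)$ pull $x^{i},\vartheta^{a},\tau$ back to $(\psi^{*}x^{i})^{\sharp},(\psi^{*}\theta^{a})^{\sharp},\tau$. By (a), this is a bijection onto the morphisms preserving $\tau$. The two product rules and the finite Taylor formula give $R(\psi)^{*}(f^{\sharp})=(\psi^{*}f)^{\sharp}$ for all $f$. Hence $R$ respects compositions, and it glues to the required functor. The map to $\R[-2]$ is given by $\tau$.
\end{proof}

\section{Arbitrary functors to supermanifolds} \label{sec_functors}
In this section, $\bC$ is a full subcategory of $\gMan$ which contains $\M\times\R$ whenever it contains $\M$.

\subsection{Automatic continuity}
Automatic regularity and finiteness of order are classical for natural bundles and bundle functors, which are local by definition \cite{PT,ET,KMS}. From that theory we borrow the interpolation of sequences by curves. The use of invariance of domain to bound orbits appears also in \cite{CM}. Locality will not be needed.

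\begin{lemma} \label{lem_continuity}
Let $G:\bC\to\Man$ be any functor, let $\M\in\bC$, and let $\Phi:\M\times\R^{n}\to\cN$ be a morphism in $\bC$. Write $\Phi_{a}:\M\to\cN$ for its restriction at $a\in\R^{n}$. Then the map $a\mapsto G(\Phi_{a})(p)$ is continuous for every $p\in G(\M)$.
\end{lemma}
\begin{proof}
Let $i_{r}:\M\to\M\times\R$ be the inclusion at $r\in\R$ and put $\beta(r):=G(i_{r})(p)$. The graph of $\beta$ is an uncountable subset of a second countable manifold, so one of its points is not isolated in it. There are thus pairwise distinct numbers $r_{k}\neq r_{\infty}$ with $r_{k}\to r_{\infty}$ and $\beta(r_{k})\to\beta(r_{\infty})$. Choose compactly supported smooth functions $\chi_{k}$ on $\R$, equal to $1$ at $r_{k}$ and to $0$ at $r_{\infty}$ and at all the other $r_{j}$.

Let $a_{m}\to a$ in $\R^{n}$. Select a subsequence with $|a_{m_{k}}-a|\cdot\|\chi_{k}\|_{C^{k}}\leq2^{-k}$. The curve $\ell:=a+\sum_{k}(a_{m_{k}}-a)\chi_{k}$ is smooth, and it satisfies $\ell(r_{k})=a_{m_{k}}$ and $\ell(r_{\infty})=a$. With $\Psi:=\Phi\circ(\id\times\ell)$, we find
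\[
G(\Phi_{a_{m_{k}}})(p)=G(\Psi)(\beta(r_{k}))\longrightarrow G(\Psi)(\beta(r_{\infty}))=G(\Phi_{a})(p).
\]
Every sequence converging to $a$ has such a subsequence, which proves the continuity.
\end{proof}

Let $A$ be the algebra of global degree zero functions on $\M$. For $f\in A$, let $s_{f}:=(\id,f):\M\to\M\times\R$ be its graph.

\begin{lemma} \label{lem_ideal}
Let $G:\bC\to\Man$ be any functor and let $p\in G(\M)$. Then
\[
J_{p}:=\{f\in A\mid G(s_{f})(p)=G(s_{0})(p)\}
\]
is an ideal of $A$, and its codimension is at most $\dim G(\M\times\R)$.
\end{lemma}
\begin{proof}
Let $y$ be the coordinate on $\R$. The group $(A,+)$ acts on $\M\times\R$ by the translations $y\mapsto y+f$, and hence it acts on $G(\M\times\R)$. The set $J_{p}$ is the stabilizer of $G(s_{0})(p)$, so it is a subgroup. For $g\in A$, the endomorphism $\mu_{g}:y\mapsto gy$ satisfies $\mu_{g}\circ s_{f}=s_{gf}$ and $\mu_{g}\circ s_{0}=s_{0}$. Therefore $J_{p}$ is an ideal.

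Suppose that $f_{1},\dots,f_{n}$ are linearly independent modulo $J_{p}$. Then the map
\[
\R^{n}\to G(\M\times\R),\qquad a\mapsto G(s_{a_{1}f_{1}+\dots+a_{n}f_{n}})(p),
\]
is injective. It is continuous by Lemma \ref{lem_continuity}. Invariance of domain gives $n\leq\dim G(\M\times\R)$.
\end{proof}

\subsection{Faithful functors}
\begin{theorem}[\textbf{No faithful functor}] \label{thm_faithful}
Let $F:\bC\to\sMan$ be any functor and let $\M\in\bC$. There is an integer $d$ such that $F(s_{f^{d}})=F(s_{0})$ for every degree zero function $f$ on $\M$ with vanishing body.

Consequently, a faithful functor $\bC\to\sMan$ exists if and only if all objects of $\bC$ are tame. In particular, there is none on $\gMan$.
\end{theorem}
\begin{proof}
Let $q$ be the odd dimension of $F(\M)$ and put $G(\cN):=\sMan(\R^{0|q},F(\cN))$. This set of points is a finite-dimensional manifold, so $G$ is a functor to $\Man$. A morphism with source $F(\M)$ is determined by its action on $G(\M)$. Indeed, the points which send the odd coordinates of a chart to the $q$ Grassmann generators detect all components of a function.

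Set $d:=\dim G(\M\times\R)$ and fix $p\in G(\M)$. By Lemma \ref{lem_ideal}, some non-zero polynomial in $f$ of degree at most $d$ lies in $J_{p}$. Write it as $f^{k}P(f)$ with $P(0)\neq0$. The body of $P(f)$ is the constant $P(0)$, so $P(f)$ is invertible by (b). Hence $f^{d}\in J_{p}$. As this holds for all $p$, the first claim follows.

Suppose that $\M$ has local coordinates $\xi,\eta$ of degrees $2a>0$ and $-2b<0$. Let $f:=\lambda\,\xi^{b}\eta^{a}$, where $\lambda$ is a bump function supported in the chart and equal to $1$ on a non-empty open set. Then $f^{d}\neq0$, so $s_{f^{d}}\neq s_{0}$ and $F$ is not faithful. The converse is Proposition \ref{prop_tame}.
\end{proof}

\begin{rem}
The theorem covers every functorial model in which graded maps become maps between finite-dimensional manifolds. This includes spaces of points with values in a fixed graded algebra, in the style of DeWitt and Rogers, which are contemplated at the end of \cite{Vysoky}. If such a model is finite-dimensional, it loses morphisms of mixed graded manifolds.
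\end{rem}

It is proved in \cite{Vysoky} that de Rham cohomology sees only the underlying manifold. No other finite-dimensional functorial invariant can do better.

\begin{cor}
Let $G$ be a covariant or contravariant functor from $\bC$ to finite-dimensional real vector spaces. If $\M$ and $M$ belong to $\bC$, then $G$ sends the inclusion $M\to\M$ to an isomorphism.
\end{cor}
\begin{proof}
By dualizing, we may assume that $G$ is covariant. Put $\cN:=\M\times\R$, with the coordinate $y$ on $\R$. Apply Lemma \ref{lem_ideal} to a basis of $G(\cN)$. The functions $f$ on $\cN$ with $G(s_{f})=G(s_{0})$ then form an ideal $J$ of finite codimension. It is invariant under automorphisms of $\cN$. Hence $J\cap\R[y]$ is a non-zero ideal invariant under translations, and so $1\in J$. Precomposing $s_{0},s_{1}$ with $i_{0}:\M\to\cN$ and projecting away $y$, we get $G(i_{0})=G(i_{1})$.

By the Batchelor theorem of \cite{KS}, $\M$ is the formal neighborhood of the zero section in a graded vector bundle over $M$. Scaling of the fibers is a morphism $\M\times\R\to\M$ which joins the identity to the composition $\M\to M\to\M$. Thus $G$ of the bundle projection is the required inverse.
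\end{proof}

\section{Smooth extensions of automorphisms} \label{sec_germs}
One might hope to avoid Theorem \ref{thm_faithful} by passing to germs of supermanifolds. In this section we find the obstruction which appears there. It will also be the source of our main example.

\subsection{Hyperbolic germs}
The following lemma adapts Sternberg's treatment of contractions \cite{Sternberg} to supermanifolds. It is proved in Appendix \ref{sec_appendix}.

\begin{lemma} \label{lem_hyperbolic}
Let $T$ be a germ of an automorphism of $\R^{m|n}$ fixing the origin. Suppose that for every coordinate $p$, there is $\kappa_{p}>0$ such that $T^{*}p-\kappa_{p}p$ is flat. Suppose that the even coordinates split into those with $\kappa_{p}<1$, denoted by $y$, and those with $\kappa_{p}>1$, denoted by $z$.

Then one can add flat germs to the coordinates so that the following holds with $W:=\{z=0\}\subseteq\R^{m}$.
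\begin{enumerate}[(i)]
\item For every coordinate $p$, the germ $T^{*}p-\kappa_{p}p$ is flat along $W$.
\item Let $h$ be a flat germ and let $\kappa\neq0$. If $T^{*}h-\kappa h$ is flat along $W$, then so is $h$.
\end{enumerate}
\end{lemma}

Such a change of coordinates does not affect Taylor series at the origin. If there are no coordinates $z$, then ``flat along $W$'' means ``zero''. In this case the lemma says that $T$ becomes linear and has no non-zero flat eigenfunctions.

\subsection{Four automorphisms}
Consider even complex coordinates $w=(w^{1},\dots,w^{n})$, odd complex coordinates $\theta=(\theta^{1},\dots,\theta^{n})$ and one odd real coordinate $\eps$. We allow one more odd real coordinate $\gamma$. All the maps defined next fix $\eps$ and $\gamma$. For an invertible formal series $\varphi\in\CC[[w]]^{n}$ without constant term, and for $\beta\in\CC$, $\lambda\in\CC^{\times}$, define formal automorphisms
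\begin{equation} \label{eq_maps}
T_{\varphi}:(w,\theta)\mapsto(\varphi(w),D\varphi(w)\theta),\qquad
A_{\beta,\lambda}:(w,\theta)\mapsto(w+\beta\theta\eps,\lambda\theta).
\end{equation}
Every $T_{\varphi}$ commutes with every $A_{\beta,\lambda}$. Indeed, $\varphi(w+\beta\theta\eps)=\varphi(w)+\beta D\varphi(w)\theta\eps$, and the symmetric form $D^{2}\varphi$ vanishes on the pair $(\theta,\theta)$. We single out the quadruple
\begin{equation} \label{eq_quadruple}
T_{0}:=T_{w/2},\qquad T_{1}:=T_{\varphi},\qquad J:=A_{0,i},\qquad \sigma:=A_{1,1}.
\end{equation}

\begin{prop} \label{prop_quadruple}
Let $\tilde T_{0},\tilde T_{1},\tilde J,\tilde\sigma$ be germs of smooth automorphisms with the Taylor series \eqref{eq_quadruple}. Suppose that $\tilde T_{0}$ and $\tilde T_{1}$ both commute with $\tilde J$ and $\tilde\sigma$. Then the series $\varphi$ converges.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem_hyperbolic} to $\tilde T_{0}$. There are no coordinates $z$, so we may assume $\tilde T_{0}=T_{0}$. The polynomial map $J$ and the germ $\tilde J$ both commute with $T_{0}$. For each coordinate $p$, the difference $\tilde J^{*}p-J^{*}p$ is therefore a flat eigenfunction of $T_{0}^{*}$, and it vanishes. Thus $\tilde J=J$. In the same way, $\tilde\sigma=\sigma$.

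Let $I$ be the ideal generated by the odd coordinates and let $\psi$ be the underlying smooth map of $\tilde T_{1}$. Its Taylor series is $\varphi$. Since $\tilde T_{1}$ commutes with $J$, we have
\[
\tilde T_{1}^{*}\theta\equiv B\theta,\qquad \tilde T_{1}^{*}\eps\equiv e\eps+e'\gamma\pmod{I^{3}},
\]
where $B$ is a complex matrix of smooth functions and $e,e'$ are smooth functions. Now apply the identity $(\sigma^{*}-1)\tilde T_{1}^{*}=\tilde T_{1}^{*}(\sigma^{*}-1)$ to $w$. The operator $\sigma^{*}-1$ maps $I^{2}$ to $I^{4}$, so
\[
\Big(\frac{\partial\psi}{\partial w}\,\theta+\frac{\partial\psi}{\partial\bar w}\,\bar\theta\Big)\eps\equiv B\theta\,(e\eps+e'\gamma)\pmod{I^{4}}.
\]
The right-hand side does not contain $\bar\theta$. Hence $\partial\psi/\partial\bar w=0$. The map $\psi$ is holomorphic, and its Taylor series converges.
\end{proof}

\begin{theorem}[\textbf{Borel--Whitney extension is not functorial}] \label{thm_section}
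There is a graded manifold $\cP$ over a point such that the action of its automorphism group is not the Taylor expansion of any action by germs of smooth automorphisms of a supermanifold. In particular, the full and essentially surjective functor of \cite{GK} has no right inverse, not even up to a natural isomorphism.
\end{theorem}
\begin{proof}
Take $n=2$ and omit $\gamma$. Give $w^{1},w^{2},\theta^{1},\theta^{2},\eps$ the degrees $2,-2,1,-3,1$. This defines $\cP$. Put
\[
\varphi(w):=\Big(w^{1}\sum_{k\geq0}k!\,(w^{1}w^{2})^{k},\;w^{2}\Big).
\]
All four maps \eqref{eq_quadruple} preserve degrees, so they are automorphisms of $\cP$. Suppose that the action extends. By Borel's lemma, we may choose smooth coordinates whose Taylor series are the coordinates of $\cP$. As $\varphi$ diverges, this contradicts Proposition \ref{prop_quadruple}. A right inverse, applied to the automorphisms of $\cP$, would give such an extension.
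\end{proof}

\section{Homological vector fields} \label{sec_Q}
Extending a homological vector field is a more flexible problem. One may add flat terms of every order in the odd coordinates. Such terms can remove zeros of $Q$, and near a point where it does not vanish, a homological vector field has no invariants. We will use two dynamical systems to exclude this. The first one propagates the Taylor series from the origin to a submanifold with a large fundamental group. The second one is a holonomy along this submanifold.

\subsection{A flat connection}
Use the coordinates $w,\theta,\eps,\gamma$ of the previous section, with $n=1$. Let $Y:=\CC\setminus\{0,1\}$. On $Y\times Y$ with coordinates $(u,u')$, consider the forms
\[
\omega_{0}:=\frac{\dr u}{u},\qquad\omega_{1}:=\frac{\dr u}{u-1},\qquad\omega'_{0}:=\frac{\dr u'}{u'},\qquad\omega'_{1}:=\frac{\dr u'}{u'-1}.
\]
Put $a:=i\log2/(2\pi)$, so that $e^{2\pi ia}=1/2$. For a formal series $V(w)=\sum_{k\geq1}v_{k}w^{k+1}$ with complex coefficients, define a formal connection by the equations of its horizontal sections:
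\begin{equation} \label{eq_connection}
\begin{split}
\dr w&=a\omega_{0}w+\omega_{1}V(w)+\omega'_{1}\theta\eps,\\
\dr\theta&=\big(a\omega_{0}+\omega_{1}V'(w)+\tfrac14\omega'_{0}\big)\theta,\qquad\dr\eps=\dr\gamma=0.
\end{split}
\end{equation}
Take $u=u'=1/2$ as the base point. Let $\ell_{0},\ell_{1}$ be the positively oriented circles of radius $1/2$ around $0$ and $1$ in the first factor, and let $\ell'_{0},\ell'_{1}$ be those in the second factor. In the fundamental group, each $\ell_{j}$ commutes with each $\ell'_{k}$.

\begin{lemma} \label{lem_monodromy}
The connection \eqref{eq_connection} is flat. One can choose $V$ so that its holonomies along $\ell_{0},\ell_{1},\ell'_{0},\ell'_{1}$ are simultaneously formally conjugate to $T_{0},T_{1},J,\sigma$, where $\varphi(w)=w+\sum_{k\geq1}k!\,w^{k+1}$.
\end{lemma}
\begin{proof}
The four forms are closed, and $\omega_{0}\wedge\omega_{1}=\omega'_{0}\wedge\omega'_{1}=0$. The coefficients of $\omega_{0},\omega_{1}$ are infinitesimal maps of the type $T_{\varphi}$, and those of $\omega'_{0},\omega'_{1}$ are of the type $A_{\beta,\lambda}$. The two types commute, and the equations do not involve $\bar w,\bar\theta$. This proves the flatness.

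Along the first factor, the equation for $\theta$ is the variational equation of the one for $w$. The holonomy along $\ell_{j}$ is therefore $T_{m_{j}}$ for a formal series $m_{j}$, and $m_{0}'(0)=1/2$, $m_{1}'(0)=1$. There is a unique formal series $h=w+O(w^{2})$ with $h\circ m_{0}=h/2$. Put $\varphi:=h\circ m_{1}\circ h^{-1}$.

Modulo $w^{k+2}$, all these series depend only on $v_{1},\dots,v_{k}$. Let us add $b$ to $v_{k}$ and compute modulo $w^{k+2}$. The solution with initial value $w$ is $(2u)^{a}w+O(w^{2})$. By variation of constants, $m_{1}$ changes by
\[
b\,w^{k+1}\oint_{\ell_{1}}\frac{(2u)^{ka}}{u-1}\,\dr u=2\pi i\,2^{ka}\,b\,w^{k+1}.
\]
The series $h$ gets composed with a map $w\mapsto w+\mathrm{const}\cdot w^{k+1}$. To this order, such a map commutes with all series tangent to the identity. Hence $\varphi$ changes by the same non-zero multiple of $b\,w^{k+1}$ as $m_{1}$ does. We can thus choose $v_{1},v_{2},\dots$ recursively so that $\varphi$ is the prescribed series.

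The holonomy along $\ell'_{0}$ is $A_{\beta_{0},i}$ for some $\beta_{0}$. The one along $\ell'_{1}$ is $A_{\beta_{1},1}$ with $\beta_{1}=2\pi i\,2^{1/4}\neq0$. Conjugation by $A_{\beta_{0}/(1-i),1}$ and then by $A_{0,\beta_{1}}$ turns them into $J$ and $\sigma$. These conjugations do not affect $T_{m_{0}}$ and $T_{m_{1}}$. Finally, conjugation by $T_{h}$ turns the latter into $T_{0}$ and $T_{1}$, and it does not affect $J$ and $\sigma$.
\end{proof}

We fix such a series $V$ from now on.

\subsection{Construction of the $Q$-manifold}
Let $\M$ be the graded manifold over a point with the following coordinates.
\begin{center}
\begin{tabular}{l|cccccc}
coordinate & $y^{1},\dots,y^{5}$ & $z$ & $c^{1},\dots,c^{5}$ & $\theta$ & $\eps$ & $\gamma$\\ \hline
type & real & complex & real & complex & real & real\\
degree & $-2$ & $2$ & $19$ & $1$ & $-1$ & $1$\\
weight & $-1$ & $1$ & $9$ & $0$ & $0$ & $0$
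\end{tabular}
\end{center}
There are seven even and nine odd real coordinates. The weight is an auxiliary grading. Let $H$ be the linear vector field of degree zero which multiplies each coordinate by its weight.

Write $s:=y^{1}+iy^{2}$, $s':=y^{3}+iy^{4}$ and $t:=y^{5}$. Define a homogeneous polynomial of order ten and an open cone by
\[
\Delta:=t^{2}\,|s(s-t)s'(s'-t)|^{2},\qquad X:=\{y\in\R^{5}\mid t>0,\ \Delta\neq0\}.
\]
The functions $t$, $u:=s/t$ and $u':=s'/t$ identify $X$ with $(0,\infty)\times Y\times Y$.

Regard $\dr t/t$ and the four forms $\omega_{j},\omega'_{j}$ as rational forms in $y$, and substitute $\Delta c^{k}$ for $\dr y^{k}$. Their denominators divide $\Delta/t$. They thus become polynomial functions on $\M$ which are divisible by $t$ and have degree $1$ and weight $0$. With this substitution, define a vector field $Q_{0}$ on $\M$ by
\begin{equation} \label{eq_Q0}
\begin{split}
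Q_{0}y^{k}&:=\Delta c^{k},\qquad Q_{0}c^{k}:=-\frac{\partial\Delta}{\partial y^{l}}\,c^{l}c^{k},\qquad Q_{0}\eps:=0,\qquad Q_{0}\gamma:=0,\\
Q_{0}z&:=\Big(a\omega_{0}-\frac{\dr t}{t}\Big)z+\frac{\omega_{1}}{t}\,V(tz)+\frac{\omega'_{1}}{t}\,\theta\eps,\\
Q_{0}\theta&:=\big(a\omega_{0}+\omega_{1}V'(tz)+\tfrac14\omega'_{0}\big)\theta.
\end{split}
\end{equation}
It has degree $1$ and weight $0$. Finally, put
\begin{equation} \label{eq_Q}
Q:=Q_{0}+\gamma H.
\end{equation}

A homogeneous function on $\M$ is a power series in $z,\bar z$ and the odd coordinates, whose coefficients are polynomials in $y$. It can therefore be viewed as a formal expansion along $\R^{5}$, and restricted to $X$.

\begin{prop} \label{prop_Q}
The vector field $Q$ is homological, and it has no constant or linear terms. Along $X$, the functions $y^{k}$, $\upsilon^{k}:=Qy^{k}$, $w:=tz$, $\theta$, $\eps$, $\gamma$ form a system of formal coordinates, in which
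\begin{equation} \label{eq_QonX}
Q=\upsilon^{k}\hat\nabla_{k}.
\end{equation}
Here $\hat\nabla_{k}$ is the horizontal lift of $\partial/\partial y^{k}$ for the pullback of the connection \eqref{eq_connection} to $X$.
\end{prop}
\begin{proof}
Along $X$, both $t$ and $\Delta$ are invertible. Hence $y,\Delta c,w,\theta,\eps,\gamma$ are formal coordinates there. By \eqref{eq_Q0}, we have $Q_{0}(\Delta c^{k})=0$, while $Q_{0}w$ and $Q_{0}\theta$ are the right-hand sides of \eqref{eq_connection}. In these coordinates, $Q_{0}$ is the covariant differential of a flat connection, so $Q_{0}^{2}=0$ along $X$. The coefficients of $Q_{0}^{2}$ are polynomials in $y$, whence $Q_{0}^{2}=0$ on $\M$. As $[H,Q_{0}]=0$ and $Q_{0}\gamma=H\gamma=0$, we get $Q^{2}=0$. The absence of constant and linear terms is visible from the formulas.

One has $\upsilon^{k}=\Delta c^{k}-\gamma y^{k}$, so $\upsilon$ may replace $\Delta c$ in the coordinate system, and $Q\upsilon^{k}=0$. The functions $w,\theta,\eps,\gamma$ have weight zero, so $Q$ acts on them as $Q_{0}$ does. The four forms $\omega_{j},\omega'_{j}$ vanish on the radial vector field. Substituting $\upsilon$ for $\dr y$ in them thus gives the same result as substituting $\Delta c$. This proves \eqref{eq_QonX}.
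\end{proof}

\subsection{The main theorem}
\begin{theorem}[\textbf{Borel's lemma fails for $Q$-manifolds}] \label{thm_main}
No germ of a smooth odd vector field $\tilde Q$ at the origin of $\R^{7|9}$ with $\tilde Q^{2}=0$ has the Taylor series $Q$.
\end{theorem}
\begin{proof}
Suppose that $\tilde Q$ exists. We proceed in four steps.
\begin{enumerate}[(a)]
\item \textbf{From the origin to a submanifold.} The even vector field $L:=[\tilde Q,\partial/\partial\gamma]$ commutes with $\tilde Q$, and its Taylor series is $H$. Let $T$ be the germ of its flow at time one. Then $T^{*}$ commutes with $\tilde Q$. Moreover, $T$ satisfies the assumptions of Lemma \ref{lem_hyperbolic}, where $\kappa_{p}$ is the exponential of the weight of $p$. We pass to the coordinates provided by that lemma, and put $W:=\{z=0\}$.

Let $p$ be a coordinate. By Borel's lemma with parameters, there is a smooth germ $q$ whose expansion along $W$ is $Qp$. The series $Qp$ has the same weight as $p$. Hence part (i) of the lemma shows that $T^{*}q-\kappa_{p}q$ is flat along $W$. So is
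\[
T^{*}\tilde Qp-\kappa_{p}\tilde Qp=\tilde Q(T^{*}p-\kappa_{p}p).
\]
Applying part (ii) to the flat germ $\tilde Qp-q$, we see that it is flat along $W$. There is thus $r>0$ such that the expansion of $\tilde Q$ along $\{z=0,\ |y|<r\}$ is $Q$.

\item \textbf{A smooth connection.} Let $X_{r}:=\{y\in X\mid|y|<r\}\subseteq W$. As $X$ is a cone, $X_{r}$ is homotopy equivalent to $Y\times Y$ by the map $(u,u')$. We lift the four loops to $X_{r}$ by keeping $t$ small and constant.

By (a) and Proposition \ref{prop_Q}, the smooth functions $y^{k}$, $\upsilon^{k}:=\tilde Qy^{k}$, $w:=tz$, $\theta$, $\eps$, $\gamma$ are coordinates on a neighborhood of $X_{r}$. We call $w,\theta,\eps,\gamma$ the fiber coordinates. Since $\tilde Q\upsilon^{k}=0$, the expansion in $\upsilon$ reads
\[
\tilde Q=\delta+\upsilon^{k}\nabla_{k}+\sum_{k<l}\upsilon^{k}\upsilon^{l}B_{kl}+O(\upsilon^{3}).
\]
Here $\delta$, $\nabla_{k}-\partial/\partial y^{k}$ and $B_{kl}$ are vector fields in the fiber coordinates which depend on $y$ as a parameter. By \eqref{eq_QonX}, $\delta$ is flat along $X_{r}$, and the expansion of $\nabla_{k}$ along $X_{r}$ is $\hat\nabla_{k}$. The terms of order one and two in $\upsilon$ of the equation $\tilde Q^{2}=0$ are
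\begin{equation} \label{eq_components}
[\nabla_{k},\delta]=0,\qquad[\nabla_{k},\nabla_{l}]+[\delta,B_{kl}]=0.
\end{equation}

The even vector fields $\nabla_{k}$ are tangent to the zero section $X_{r}$. Each piecewise smooth path in $X_{r}$ therefore has a parallel transport, which is a germ of an isomorphism of the fibers at their origins. Its Taylor series is the parallel transport of \eqref{eq_connection}. It preserves $\delta$ by the first equation in \eqref{eq_components}.

Let $\tilde T_{0},\tilde T_{1},\tilde J,\tilde\sigma$ be the transports along $\ell_{0},\ell_{1},\ell'_{0},\ell'_{1}$. By Borel's lemma, the formal conjugation of Lemma \ref{lem_monodromy} is the Taylor series of a smooth change of coordinates in the fiber over the base point. After this change, the four germs have the Taylor series \eqref{eq_quadruple} with a divergent $\varphi$.

\item \textbf{The term $\delta$ vanishes.} On the fiber over the base point, $\delta$ is flat and commutes with $\tilde T_{0}^{*}$. Use Lemma \ref{lem_hyperbolic} to make $\tilde T_{0}$ linear. For each coordinate $p$, the germ $\delta p$ is then a flat eigenfunction of $\tilde T_{0}^{*}$, so it is zero. Hence the germ of $\delta$ on this fiber vanishes.

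As $X_{r}$ is connected, parallel transport gives the same conclusion on every fiber. Now fix $y\in X_{r}$ and transport along the straight segments starting at $y$. These transports combine into a local diffeomorphism from the product of a small ball with the fiber over $y$. Therefore $\delta$ vanishes on a full neighborhood of the point $y$ of the zero section. We conclude that $\delta=0$ near $X_{r}$.

\item \textbf{The contradiction.} By (c) and the second equation in \eqref{eq_components}, the connection $\nabla$ is flat near $X_{r}$. The germ of parallel transport along a loop thus depends only on its homotopy class. Consequently, $\tilde T_{0}$ and $\tilde T_{1}$ commute with $\tilde J$ and $\tilde\sigma$. By Proposition \ref{prop_quadruple}, the series $w+\sum_{k\geq1}k!\,w^{k+1}$ converges, which is false. \qedhere
\end{enumerate}
\end{proof}

\subsection{Weak equivalences}
In applications, a $Q$-manifold matters only up to adding auxiliary coordinates. This freedom does not help. Consider finite-dimensional formal supermanifolds with a homological vector field vanishing at the origin, that is $\Z_{2}$-graded $L_{\infty}$-algebras. A morphism of them is a \textbf{weak equivalence} if it induces an isomorphism on the cohomology of the linear parts of the vector fields. An object is \textbf{minimal} if this linear part is zero. We use the standard fact that two minimal objects connected by a chain of weak equivalences are isomorphic. See Section 4 of \cite{Kontsevich}, where the argument needs only the parity.

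\begin{cor} \label{cor_weak}
Let $\tilde Q$ be a homological vector field on a supermanifold of any dimension, vanishing at a point. Its Taylor series at that point is not connected to $(\M,Q)$ by a chain of weak equivalences.

In particular, $(\M,Q)$ has no model on a homogeneity supermanifold, and no model with polynomial or analytic coefficients.
\end{cor}
\begin{proof}
Suppose otherwise, and take such a germ of the smallest total dimension. Assume that its linear part is not zero. Then there is a coordinate $p$ such that $\tilde Qp$ has a non-zero differential at the origin. The functions $p$ and $\tilde Qp$ have opposite parities, so they are part of a coordinate system. The submanifold $\{p=\tilde Qp=0\}$ is preserved by $\tilde Q$. Its conormal space at the origin is an acyclic complex, so its inclusion is a weak equivalence. This contradicts the choice of the dimension.

The Taylor series of $\tilde Q$ is thus minimal. So is $Q$ by Proposition \ref{prop_Q}, and hence the two are isomorphic. By Borel's lemma and the inverse function theorem, the isomorphism is the Taylor series of a smooth change of coordinates. In the new coordinates, $\tilde Q$ contradicts Theorem \ref{thm_main}.
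\end{proof}

\section*{Closing remarks, open questions}
\addcontentsline{toc}{section}{Closing remarks, open questions}
The relation between the two theories is asymmetric. Supermanifolds embed canonically into graded manifolds. Tame graded manifolds embed into supermanifolds, and their homological vector fields, being polynomial, come along. For mixed graded manifolds, single functions and single maps still extend smoothly by \cite{KS,GK}, but in general neither composition laws nor the equation $Q^{2}=0$ do. The formal power series of \cite{Vysoky} therefore produce new objects, and a theorem about smooth $Q$-supermanifolds does not automatically apply to them.

Two questions are not settled here. First, we do not know the smallest dimension in which Theorem \ref{thm_main} has an analogue. Second, our example is not symplectic. It would be interesting to decide whether every solution of the classical master equation on a graded manifold is the Taylor series of a smooth solution. Our argument does not carry over to the shifted cotangent bundle of $\M$, because the cotangent lift of $T_{0}$ is not a contraction.

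\appendix
\section{Proof of the lemma on hyperbolic germs} \label{sec_appendix}
We first treat the analytic part.

\begin{lemma} \label{lem_contraction}
Let $B$ be a closed ball centered at the origin of a Euclidean space. Let $\phi:B\to B$ be smooth, with $\phi(0)=0$ and $\|D\phi\|\leq\rho<1$. Let $A$ be a square matrix of smooth functions on $B$, and put $Kh:=A\cdot(h\circ\phi)$. Then for every $\kappa\neq0$, the operator $K-\kappa$ is bijective on the space of smooth vector-valued functions on $B$ which are flat at $0$.
\end{lemma}
\begin{proof}
By the chain rule, for each $k$ there is a constant $C_{k}$ such that $\|Kh\|_{C^{k}(B')}\leq C_{k}\|h\|_{C^{k}(\rho B')}$ for all concentric balls $B'\subseteq B$. Hence
\[
\|K^{j}h\|_{C^{k}(B)}\leq C_{k}^{j}\,\|h\|_{C^{k}(\rho^{j}B)}.
\]
If $h$ is flat at $0$, the last norm is $O(\rho^{jN})$ for every $N$. Thus $K^{j}h$ tends to zero in each $C^{k}(B)$ faster than any geometric sequence. The series $-\sum_{j\geq0}\kappa^{-j-1}K^{j}h$ therefore converges to a smooth function flat at $0$, and it defines a two-sided inverse of $K-\kappa$.
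\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_hyperbolic}]
The underlying map of $T$ has a hyperbolic fixed point at the origin. By the stable manifold theorem \cite{HPS}, it has an invariant smooth graph $z=g(y)$ with $g(0)=0$. Invariance means that the Taylor series of $g$ intertwines the diagonal maps with entries $\kappa_{y}$ and $\kappa_{z}$. The former are smaller than $1$ and the latter are larger than $1$, so this series vanishes. We replace $z$ by $z-g(y)$. The ideal $I$ generated by $z$ and the odd coordinates is then preserved by $T^{*}$.

Let $B\subseteq W$ be any sufficiently small closed ball around $0$. The restriction $\phi$ of the underlying map of $T$ to $B$ satisfies the assumptions of Lemma \ref{lem_contraction}. Let $\mathcal{F}$ be the space of formal series in $z$ and the odd coordinates whose coefficients are smooth functions on $B$, flat at $0$. The pullback $T^{*}$ acts on $\mathcal{F}$ and preserves its filtration by the order in $I$. On each graded piece, it acts as an operator $K$ of Lemma \ref{lem_contraction}. The filtration is complete, so $T^{*}-\kappa$ is bijective on $\mathcal{F}$ and on each step of the filtration, for all $\kappa\neq0$. Injectivity gives (ii).

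For a coordinate $p$, the expansion of $T^{*}p-\kappa_{p}p$ along $B$ lies in $\mathcal{F}$. There is thus a unique $h_{p}\in\mathcal{F}$, of the same parity as $p$, with $(T^{*}-\kappa_{p})(p+h_{p})=0$. By Borel's lemma with parameters, $h_{p}$ is the expansion of a smooth germ of that parity, which is flat at the origin. Adding these germs to the coordinates gives (i). If $p$ is one of the coordinates $z$, then $h_{p}$ has order at least one in $I$. Hence $W$ is unchanged, and (ii) remains valid.
\end{proof}

\end{document}
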